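\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Div}{{\rm Div}\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\M}{{\cal M}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rque}{Remark}[section]
\newtheorem{notat}{Notation}[section]

\begin{document}

\title{Compensated Integrability in bounded domains; A proof without reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre proved that a positive Div-BV tensor in a bounded domain enjoys Compensated Integrability up to the boundary, provided the tangential part of its normal trace is a finite measure. His proof reflects the tensor across the boundary. We give a short proof, in which one explicit test field shows that the extension by zero is already Div-BV.

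The argument needs only a $C^2$-boundary instead of a $C^3$-one, and the derivatives of the curvature disappear from the inequality. It also covers the space-time cylinders used in Gas Dynamics.
\end{abstract}

\paragraph{Notations}

Throughout, $n\ge2$ and $U\subset\R^n$ is an open domain with $C^2$-boundary and outer unit normal $\vec\nu$. It is bounded, except when we say that it is a cylinder. Along $\partial U$ we write $Z^\tau=Z-(Z\cdot\vec\nu)\vec\nu$. The Jacobian matrix of a vector field $Y$ is $\dd Y$, and the Hessian of a function $w$ is $\DD w$.

Vectors and matrices carry their Euclidean scalar products and norms. For a finite measure $\mu$ with scalar, vector or matrix values, $\|\mu\|_\M$ is the total variation and $\langle\mu,f\rangle$ is the integral of $f$ against $\mu$. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and {\em positive} means positive semi-definite.

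\section{Introduction and main results}

A symmetric $n\times n$ tensor $A$ over an open set is {\em Div-BV} if its entries and its row-wise Divergence are finite measures. If $A$ is positive, then $A=\hat A\,\Tr A$, where the density $\hat A(x)$ is a positive matrix of unit trace. This defines the measure $(\det A)^{\frac1n}:=(\det\hat A)^{\frac1n}\,\Tr A$, and shows that
\begin{equation}\label{eq:pos}
\langle A,S\rangle\ge0\quad\hbox{for every bounded continuous field $S$ of positive matrices.}
\end{equation}

The basic theorem of Compensated Integrability is due to Serre \cite{Ser_DPT,Ser_JMPA}; see also \cite[Theorem 1.1]{Ser_mix}. It says that if $B$ is a positive Div-BV tensor over the whole of $\R^n$, then $(\det B)^{\frac1n}$ is absolutely continuous, with density in $L^{\frac n{n-1}}(\R^n)$, and
\begin{equation}\label{eq:CI}\tag{CI}
\int_{\R^n}(\det B)^{\frac1{n-1}}dx\le c_n\|\Div B\|_{\M(\R^n)}^{\frac n{n-1}},
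\end{equation}
where $c_n$ depends only on $n$.

In a bounded domain one needs information at the boundary. The {\em normal trace} of a Div-BV tensor over $U$ is the distribution on $\partial U$ defined by Green's formula (see Appendix \ref{ap:trace})
\begin{equation}\label{eq:Green}
\langle\gamma_\nu A,Y|_{\partial U}\rangle=\langle A,\dd Y\rangle+\langle\Div A,Y\rangle,\qquad Y\in C^1(\bar U;\R^n).
\end{equation}
Its {\em tangential part} is given by
$$\langle\gamma_\nu^\tau A,Z\rangle=\langle\gamma_\nu A,Z^\tau\rangle,\qquad Z\in C^1(\partial U;\R^n).$$
When the full trace $\gamma_\nu A$ is a finite measure, one may apply (\ref{eq:CI}) to the extension $\widetilde A$ of $A$ by zero, as in \cite{Ser_JMPA}. For a gas in a container, however, the wall condition only prescribes $\gamma_\nu^\tau A=0$. The main theorem of \cite{Ser_bd} deals with this situation: it assumes only that $\gamma_\nu^\tau A$ is a finite measure. Our purpose is to give a simpler proof of that theorem.

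\begin{notat}
The {\em reach} $L=L(\partial U)>0$ is the largest number such that each point at distance less than $L$ from $\partial U$ has a single nearest point on $\partial U$.
\end{notat}

We prove the theorem in the following, slightly stronger form.

\begin{thm}\label{th:main}
Let $U\subset\R^n$ be a bounded open domain with $C^2$-boundary. Let $A$ be a positive Div-BV tensor over $U$ such that $\gamma_\nu^\tau A$ is a finite measure. Then $(\det A)^{\frac1n}$ is absolutely continuous, with density in $L^{\frac n{n-1}}(U)$, and
\begin{equation}\label{eq:main}
\int_U(\det A)^{\frac1{n-1}}dx\le c_n\left(2\|\Div A\|_{\M(U)}+\|\gamma_\nu^\tau A\|_{\M(\partial U)}+\frac4L\,\|\Tr A\|_{\M(U)}\right)^{\frac n{n-1}},
\end{equation}
with the same constant $c_n$ as in {\rm(\ref{eq:CI})}.
\end{thm}

In \cite[Theorem 1.1]{Ser_bd} the boundary is $C^3$, the constant is an unspecified function of $n$, and the last term is $K(\partial U)\|A\|_\M$, where
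$$K(\partial U)=\max\left\{\frac1L\,,L\|\DD\vec\nu\|_\infty\right\}.$$
Since $1/L\le K(\partial U)$ and $\|\Tr A\|_\M\le\sqrt n\,\|A\|_\M$, that statement follows from (\ref{eq:main}).

\bigskip

The applications in \cite{Ser_bd} to the Euler system and to Hard Spheres take place in a cylinder $\R\times\Omega$, with variable $x=(t,y)$. There we denote by $A_{br}$ the bottom-right $d\times d$ block of $A$, which corresponds to the space variables.

\begin{thm}[$n=1+d$, $U=\R\times\Omega$.]\label{th:evol}
Let $\Omega\subset\R^d$ be a bounded open domain with $C^2$-boundary. Then Theorem \ref{th:main} holds in $U=\R\times\Omega$, with $L=L(\partial\Omega)$ and with $\Tr A_{br}$ in place of $\Tr A$.
\end{thm}

This implies \cite[Theorem 1.2]{Ser_bd}, whose last term involves $K(\partial\Omega)$ and the mass of the whole right $n\times d$ block of $A$.

\paragraph{Discussion.}
The proof in \cite{Ser_bd} extends $A$ by its push-forward under the reflection across $\partial U$. It has to compute how the Divergence and the trace transform, to identify the jump across $\partial U$, to cut off the extension, and to estimate the third derivatives of the distance to the boundary. It then applies (\ref{eq:CI}). We keep this last step and replace all the others by one use of Green's formula.

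The idea is visible when $A$ is smooth up to the boundary. Positivity gives $|A\vec\nu|\le|(A\vec\nu)^\tau|+\vec\nu^TA\vec\nu$. The last term comes without absolute value, so its integral over $\partial U$ is obtained from (\ref{eq:Green}) by taking for $Y$ an extension of $\vec\nu$. Serre points out the sign of the normal component in the introduction of \cite{Ser_bd}, but he does not prove or use it.

This mechanism is well known in the theory of varifolds, and we do not claim it as new. A varifold defines a positive tensor, whose Divergence is the opposite of the first variation. Bounds on the first variation at a boundary, obtained by testing with the gradient of the distance, go back to Allard \cite{All}. For free boundaries they are due to Gr\"uter and Jost \cite[4.11(ii)]{GJ}, Edelen \cite[Proposition 3.2]{Ede_B} and De Masi \cite[Theorem 1.1]{DM}. De Masi's theorem is the closest to Proposition \ref{p:ext} below. Edelen \cite[Section 2]{Ede_C} also combines such a bound with the Michael--Simon inequality, much as we do with (\ref{eq:CI}). What we add is the observation that this mechanism proves Serre's theorem, and its reduction to the single test field (\ref{eq:Yk}). None of these results on varifolds is used below.

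\paragraph{Plan of the article.}
Section \ref{s:ext} contains the proofs. Besides (\ref{eq:CI}), they use only the definition of the normal trace and the classical formula for the Hessian of the distance. Both are recalled in the appendices.

\section{Extension by zero of positive Div-BV tensors}\label{s:ext}

\subsection{A defining function}

\begin{lemma}\label{l:w}
There is a function $w\in C^2(\bar U)$ such that
\begin{equation}\label{eq:w}
w<0\ \hbox{ and }\ |\nabla w|\le1\quad\hbox{in }U,\qquad w=0\ \hbox{ and }\ \nabla w=\vec\nu\quad\hbox{on }\partial U,
\end{equation}
and moreover $\DD w\le\frac4L\,I_n$.
\end{lemma}

\bepr
Let $h$ be the distance to $\partial U$. In the collar $\{x\in\bar U\,|\,h(x)<L\}$ it is of class $C^2$ and satisfies (see Appendix \ref{ap:dist})
\begin{equation}\label{eq:h}
|\nabla h|=1,\qquad\nabla h|_{\partial U}=-\vec\nu,\qquad-\DD h\le\frac{I_n-\nabla h\otimes\nabla h}{L-h}\,.
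\end{equation}
Set $s=(1-2h/L)_+$ and $w=\frac L6(s^3-1)$. This function is $C^2$ in the collar and constant where $h\ge L/2$. Where $h<L/2$, we have
$$\nabla w=-s^2\nabla h,\qquad\DD w=\frac{4s}L\,\nabla h\otimes\nabla h-s^2\DD h.$$
The claims follow from (\ref{eq:h}), since $0\le s<1$ in $U$ and $s=1$ on $\partial U$.
\enpr

\subsection{The Divergence of the extension}

\begin{prop}\label{p:ext}
Let $w\in C^2(\bar U)$ satisfy {\rm(\ref{eq:w})}. Let $A$ be a positive Div-BV tensor over $U$ such that $\gamma_\nu^\tau A$ is a finite measure. Then its extension by zero $\widetilde A$ is Div-BV over $\R^n$, and
\begin{equation}\label{eq:ext}
\|\Div\widetilde A\|_{\M(\R^n)}\le2\|\Div A\|_{\M(U)}+\|\gamma_\nu^\tau A\|_{\M(\partial U)}+\langle A,\DD w\rangle.
\end{equation}
\end{prop}

\bepr
Let $\psi\in C_c^\infty(\R^n;\R^n)$ satisfy $|\psi|\le1$. For $k>0$, define
\begin{equation}\label{eq:Yk}
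Y_k=\psi+\nabla w-e^{kw}Z,\qquad Z=(1+\psi\cdot\nabla w)\nabla w.
\end{equation}
On the boundary, $Y_k=\psi+\vec\nu-(1+\psi\cdot\vec\nu)\vec\nu=\psi^\tau$. In the interior,
$$\dd Y_k=\dd\psi+\DD w-e^{kw}\dd Z-ke^{kw}(1+\psi\cdot\nabla w)\,\nabla w\otimes\nabla w.$$
The last matrix subtracted is positive, because $|\psi\cdot\nabla w|\le1$. Hence (\ref{eq:Green}) and (\ref{eq:pos}) give
$$\langle\gamma_\nu^\tau A,\psi\rangle\le\langle A,\dd\psi+\DD w-e^{kw}\dd Z\rangle+\langle\Div A,\psi+\nabla w-e^{kw}Z\rangle.$$
Let $k\to+\infty$. At every point of the open set $U$, the factor $e^{kw}\le1$ tends to $0$. Since $A$ and $\Div A$ are finite measures on $U$, and $Z,\dd Z$ are bounded, the two terms containing $e^{kw}$ tend to $0$ by dominated convergence. Therefore
$$\langle\Div\widetilde A,\psi\rangle=-\langle A,\dd\psi\rangle\le\langle\Div A,\psi+\nabla w\rangle-\langle\gamma_\nu^\tau A,\psi\rangle+\langle A,\DD w\rangle.$$
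This is at most the right-hand side of (\ref{eq:ext}). We conclude by taking the supremum over $\psi$.
\enpr

\subsection{Proof of Theorems \protect\ref{th:main} and \protect\ref{th:evol}}

Take $w$ from Lemma \ref{l:w}. By (\ref{eq:pos}), $\langle A,\DD w\rangle\le\frac4L\|\Tr A\|_\M$. The tensor $\widetilde A$ is positive, it is Div-BV by Proposition \ref{p:ext}, and $(\det\widetilde A)^{\frac1n}$ is the extension by zero of $(\det A)^{\frac1n}$. Applying (\ref{eq:CI}) to $B=\widetilde A$ and inserting (\ref{eq:ext}), we obtain Theorem \ref{th:main}.
\enpr

\subsubsection{The case of Theorem \protect\ref{th:evol}}

Let $w=w(y)$ be the function given by Lemma \ref{l:w} for $\Omega$. It satisfies (\ref{eq:w}) in $U=\R\times\Omega$. The field $Y_k$ and its differential are bounded, and its boundary value $\psi^\tau$ has compact support. So (\ref{eq:Green}) applies to $Y_k$ (see Appendix \ref{ap:trace}), and the proof of Proposition \ref{p:ext} is unchanged. As $w$ does not depend on $t$,
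$$\langle A,\DD w\rangle=\langle A_{br},{\rm D}_y^2w\rangle\le\frac4L\,\|\Tr A_{br}\|_\M,$$
and (\ref{eq:CI}) concludes as before.
\enpr

\begin{rque}
Inequality {\rm(\ref{eq:ext})} can be an equality. In the ball of radius $R$ centred at the origin, take $A=I_n$ and $w=(|x|^2-R^2)/(2R)$. Then $\Div A$ and $\gamma_\nu^\tau A$ vanish, and both sides equal the area of the sphere. The same example shows that the last term in {\rm(\ref{eq:main})} is necessary.
\end{rque}

\appendix

\section{Normal trace}\label{ap:trace}

Definition (\ref{eq:Green}) is that of \cite[Appendix A]{Ser_bd}. We recall why it makes sense. Every $C^1$ field on $\partial U$ extends to $\bar U$, so it suffices to check that the right-hand side vanishes when $Y|_{\partial U}=0$. In that case $|Y|\le\|\dd Y\|_\infty h$. Let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. For small $\epsilon>0$, the field $\eta(h/\epsilon)Y$ is $C^1$ with compact support in $U$, so the right-hand side of (\ref{eq:Green}) vanishes for it. These fields and their differentials are uniformly bounded, and they converge pointwise in $U$ to $Y$ and $\dd Y$ as $\epsilon\to0$. Dominated convergence gives the claim.

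In a cylinder, the same argument defines $\gamma_\nu A$ by means of fields with compact support in $\bar U$. Formula (\ref{eq:Green}) then extends to every $Y\in C^1(\bar U;\R^n)$ such that $Y,\dd Y$ are bounded and $Y|_{\partial U}$ has compact support. Indeed, apply it to $(1-\eta(|t|/T))Y$ and let $T\to+\infty$, using dominated convergence again.

\section{The distance to the boundary}\label{ap:dist}

The properties (\ref{eq:h}) are classical \cite[Section 14.6]{GT}. We check that they hold in the whole collar $\{h<L\}$. Federer's characterization of the reach \cite[Theorem 4.18]{Fed} gives
$$|(b-a)\cdot\vec\nu_a|\le\frac{|b-a|^2}{2L}\,,\qquad a,b\in\partial U.$$
Letting $b\to a$, we see that the principal curvatures $\kappa_i$, the eigenvalues of $\dd\vec\nu_a$, satisfy $|\kappa_i|\le1/L$. Set $\Phi(a,r)=a-r\vec\nu_a$ for $0\le r<L$. The same inequality yields
$$|b-\Phi(a,r)|^2\ge r^2+(1-r/L)|b-a|^2,$$
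so $a$ is the only boundary point nearest to $\Phi(a,r)$, and $h\circ\Phi=r$. Thus $\Phi$ is a bijection from $\partial U\times[0,L)$ onto the collar. It is a $C^1$-diffeomorphism, because $1-r\kappa_i>0$.

It follows that $h$ is $C^1$, and differentiating $h\circ\Phi=r$ gives $(\nabla h)\circ\Phi=-\vec\nu_a$. Hence $h$ is $C^2$. Differentiating once more, we find that $-\DD h$ annihilates $\vec\nu_a$ and acts on $\vec\nu_a^\bot$ with the eigenvalues
$$\frac{\kappa_i}{1-r\kappa_i}\le\frac1{L-r}\,.$$
This proves (\ref{eq:h}).

\end{document}
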